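\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{{\bf X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{center}
\textbf{\large A short proof of the classification of cubic differential systems\\
with invariant straight lines of total multiplicity nine}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the Llibre--Vulpe classification of the real cubic systems whose invariant straight lines have total multiplicity $9$. The proof also produces the class later found by Bujac, so that there are $24$ normal forms. Its main step is the Riemann--Hurwitz formula on a polar curve. This leaves two cases, and both are settled by looking at a rational function of degree $3$. The affine invariant conditions are then obtained by substitution.
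\end{abstract}

\section{Introduction and statement of the main result}

Let
\begin{equation}\label{sys}
\dot x=P=p_0+p_1+p_2+p_3,\qquad \dot y=Q=q_0+q_1+q_2+q_3
\end{equation}
be a real cubic system, where $p_i,q_i$ are forms of degree $i$ in $x,y$. Put
\[
\X=P\partial_x+Q\partial_y,\qquad C_i=yp_i-xq_i,\qquad D_i=\partial_xp_i+\partial_yq_i .
\]
Throughout, $\gcd(P,Q)=1$ and $C_3\ne0$. In other words, there are finitely many singular points, finite or infinite. These are also the conventions in force in \cite{LV}.

A real or complex line $f=0$ is \emph{invariant} when $f$ divides $\X(f)$. In that case $f$ divides
\begin{equation}\label{E}
E=P\X(Q)-Q\X(P)=Q(PQ_y-QP_y)+P(PQ_x-QP_x),
\end{equation}
a polynomial of degree at most $8$. If $E\neq0$, the \emph{multiplicity} of the line is the exponent of $f$ in $E$, and the line at infinity has multiplicity $9-\deg E$. So the total multiplicity is $9$ exactly when
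\begin{center}
\emph{$E\ne0$ and $E$ is a product of invariant straight lines over $\C$.}
\end{center}
We call such a system \emph{maximal}, and we use the same word when the coefficients are complex. For the definition of multiplicity by perturbation see Remark~\ref{geom}.

Llibre and Vulpe \cite{LV} listed $23$ classes of maximal systems and described each by invariant polynomials. Their proof runs through the nine possible root patterns of $C_3$, using comitants and subresultants. Bujac \cite{B} found a class missing from the list, and the $24$ classes are studied further in \cite{BLV}.

In projective terms, a maximal system is a convex foliation of degree $3$ with a chosen invariant line. Bedrouni and Mar\'{\i}n \cite[Corollary~C]{BM2} proved that there are four such foliations up to complex projective equivalence. They deduce this from the classification of the sixteen foliations of degree $3$ with flat dual web. There, degenerate singular points of order at most $2$ are excluded by a curvature computation \cite[Appendix~A]{Bed}.

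We use none of these classifications, but we borrow two ideas. The description of homogeneous systems by rational maps whose critical points are fixed comes from \cite{BM1}, which contains the complex form of Lemma~\ref{top}. The fact that only inflection points and certain singular points cause multiple tangencies underlies the description of the discriminant of the dual web in \cite{MP,BFM}. What we add is a count of these tangencies on a polar curve (Lemma~\ref{polar}), together with a comparison of leading coefficients (Lemmas~\ref{par} and~\ref{tworad}).

To state the invariant conditions we recall the comitants of \cite{LV}; there $\cL_1,\cL_2,\cL_3$ are credited to Calin. They are not used before Section~\ref{inv}. Write
\[
(f,g)^{(k)}=\sum_{h=0}^k(-1)^h\binom kh
\frac{\partial^kf}{\partial x^{k-h}\partial y^h}\,
\frac{\partial^kg}{\partial x^h\partial y^{k-h}},\qquad (f,g)=(f,g)^{(1)},
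\]
and
{\small
\[
\begin{array}{llll}
T_4=(C_0,C_3),&T_7=(C_1,C_2),&T_9=(C_1,D_2),&T_{11}=(C_1,C_3)^{(2)},\\
T_{12}=(C_1,D_3),&T_{13}=(C_1,D_3)^{(2)},&T_{14}=(C_2,C_2)^{(2)},&T_{15}=(C_2,D_2),\\
T_{16}=(C_2,C_3),&T_{17}=(C_2,C_3)^{(2)},&T_{18}=(C_2,C_3)^{(3)},&T_{19}=(C_2,D_3),\\
T_{20}=(C_2,D_3)^{(2)},&T_{21}=(D_2,C_3),&T_{22}=(D_2,D_3),&T_{23}=(C_3,C_3)^{(2)},\\
T_{24}=(C_3,C_3)^{(4)},&T_{25}=(C_3,D_3),&T_{26}=(C_3,D_3)^{(2)},&T_{27}=(D_3,D_3)^{(2)};
\end{array}
\]
\begin{align*}
\cD_1&=6T_{24}^3-\cD_4^2,\quad \cD_2=-T_{23},\quad
\cD_3=(T_{23},T_{23})^{(2)}+6C_3\cD_4,\quad \cD_4=(C_3,\cD_2)^{(4)},\\
\cV_1&=T_{23}+2D_3^2,\qquad \cV_2=T_{26},\qquad \cV_3=6T_{25}-3T_{23}-2D_3^2,\\
\cV_4&=C_3\big[(C_3,T_{23})^{(4)}+36(D_3,T_{26})^{(2)}\big],\\
\cL_1&=9C_2(T_{24}+24T_{27})-12D_3(T_{20}+8T_{22})-12(T_{16},D_3)^{(2)}-3(T_{23},C_2)^{(2)}\\
&\quad-16(T_{19},C_3)^{(2)}+12(5T_{20}+24T_{22},C_3),\\
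\cL_2&=32(13T_{19}+33T_{21},D_2)+84(9T_{11}-2T_{14},D_3)+8D_2(12T_{22}+35T_{18}-73T_{20})\\
&\quad-448(T_{18},C_2)-56(T_{17},C_2)^{(2)}-63(T_{23},C_1)^{(2)}+756D_3T_{13}+1944D_1T_{26}\\
&\quad+112(T_{17},D_2)-378(T_{26},C_1)+9C_1(48T_{27}-35T_{24}),\\
\cL_3&=(T_{23},D_3)^{(2)}\big[(D_2,T_{22})-D_1T_{27}\big],\qquad \cL_4=T_{25},\\
\cN_1&=4C_2(27D_1D_3-8D_2^2)+2C_2(20T_{15}-4T_{14}+39T_{12})+18C_1(3T_{21}-D_2D_3)\\
&\quad+54D_3(3T_4-T_7)-288C_3T_9+54(T_7,C_3)-567(T_4,C_3)+135C_0D_3^2,\\
\cN_2&=2C_2D_3-3C_3D_2,\qquad \cN_3=C_2D_3+3T_{16},\\
\cN_4&=D_2D_3+9T_{21}-2T_{17},\qquad \cN_5=T_{17}+2T_{19},\\
\cN_6&=6C_3(T_{12}+6T_{11})-9C_1(T_{23}+T_{25})-8(T_{16},C_2)-C_3D_2^2,\\
\cN_7&=6C_3(12T_{11}-T_{12}-6D_1D_3)-21C_1T_{23}-24(T_{16},C_2)+3C_1T_{25}\\
&\quad+4D_2(T_{16}+2D_2C_3-C_2D_3),\\
\cN_8&=D_2^2-4D_1D_3,\qquad \cN_9=C_2^2-3C_1C_3,\qquad \cN_{10}=2C_2D_1+3T_4 .
\end{align*}
}
For a form $S$, the notation $S>0$ means that $S\ne0$ and $S\ge0$ on $\R^2$, and $S<0$ means $-S>0$. Two systems are \emph{equivalent} if they differ by a real affine transformation and a constant rescaling of time.

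\begin{main}
A real cubic system has invariant straight lines of total multiplicity $9$ if and only if it is equivalent to one of the following $24$ systems. The last column gives $E$ up to a constant factor, and hence the configuration of the lines with their multiplicities. No two of these configurations are affinely equivalent.
{\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l|l}
&\dot x&\dot y&c&E\\ \hline
(1),(2),(3)&x(x^2+c)&y(y^2+c)&-1,1,0&xy(x^2+c)(y^2+c)(x^2-y^2)\\
(4),(5),(6)&2x(x^2+c)&(3x-y)(y^2+c)&-1,1,0&x(x-y)(x^2+c)(y^2+c)(v^2+c)\\
(7),(8)&x(c+x^2)&y(c-y^2)&1,0&xy(x^2+c)(y^2-c)(x^2+y^2)\\
(9),(10)&x(c+x^2-3y^2)&y(c+3x^2-y^2)&1,0&xyz\bar z(z^2+c)(\bar z^2+c)\\
(11),(12),(13)&2x(x^2+c)&y(3x^2+y^2-c)&-1,1,0&xy(x^2+c)(z^2+c)(\bar z^2+c)\\
(14),(15)&x(x^2+c)&-2cy&-1,1&xy(x^2+c)^2\\
(16),(17)&x(x^2+c)&cy&-1,1&x^3y(x^2+c)\\
(18)&x^3&1&&x^5\\
(19),(20)&x(x^2+c)&y(3x^2+c)&-1,1&x^3y(x^2+c)^2\\
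(21),(22)&2x(x^2+c)&y(3x^2-c)&-1,1&xy(x^2+c)^3\\
(23)&x&y-x^3&&x^4\\
(24)&x(x^2-1)&y(3x-1)&&x^2y(x-1)^3(x+1)
\end{array}
\]}
Here $v=2x-y$, $z=x+iy$ and $\bar z=x-iy$. Each class is characterized by the affine invariant conditions below, in which $(*)$ stands for $\cD_1=\cD_3=\cD_4=0$, $\cD_2\ne0$.
{\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
(1),(2),(3)&\cD_1,\cD_2,\cD_3>0&\cV_1=\cV_2=\cL_1=\cL_2=\cN_1=0&\cL_3<0,\ >0,\ =0\\
(4),(5),(6)&\cD_1,\cD_2,\cD_3>0&\cV_3=\cV_4=\cL_1=\cL_2=\cN_1=0&\cL_3>0,\ <0,\ =0\\
(7),(8)&\cD_1<0,\ \cL_4<0&\cV_1=\cV_2=\cL_1=\cL_2=\cN_1=0&\cL_3\ne0,\ =0\\
(9),(10)&\cD_1<0,\ \cL_4>0&\cV_1=\cV_2=\cL_1=\cL_2=\cN_1=0&\cL_3\ne0,\ =0\\
(11),(12),(13)&\cD_1<0&\cV_3=\cV_4=\cL_1=\cL_2=\cN_1=0&\cL_3<0,\ >0,\ =0\\
(14),(15)&(*),\ \cL_4<0&\cV_1=\cN_1=\cN_2=\cN_3=\cN_7=0&\cN_8<0,\ >0\\
(16),(17),(18)&(*),\ \cL_4<0&\cV_1=\cN_1=\cN_2=\cN_3=\cN_6=0&\cN_8>0,\ <0,\ =0\\
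(19),(20)&(*),\ \cL_4>0&\cV_1=\cN_1=\cN_4=\cN_5=\cN_6=0&\cN_8>0,\ <0\\
(21),(22)&(*),\ \cL_4>0&\cV_3=\cN_1=\cN_4=\cN_5=\cN_7=0&\cN_8>0,\ <0\\
(23)&\cD_1=\cD_2=\cD_3=0&\cV_1=\cN_2=\cN_3=\cN_9=\cN_{10}=0&\\
(24)&\deg E=7&E\mid \X(E)&
\end{array}
\]}
\end{main}

This is the Main Theorem of \cite{LV} with three corrections to the statement in the arXiv version.
\begin{itemize}
\item System (24), which represents Bujac's class, is added.
\item In (19) and (20) we have $\cN_4,\cN_5$, as in Section~7 of \cite{LV}, instead of $\cN_2,\cN_3$. Indeed, substituting $x+1$ for $x$ in these systems gives $\cN_2=36x^4y$.
\item The term $1944D_1T_{26}$ of $\cL_2$ has a plus sign. With the printed minus sign, system (11) would give $\cL_2=-2^83^7xy$.
\end{itemize}

The last column of the first table is obtained by expanding \eqref{E}, and all its linear factors are invariant. So the $24$ systems are maximal. Their configurations differ in the multiplicities, in the parallelisms, or in which lines and directions are real. Sections~\ref{nec}--\ref{none} show that the list is complete, and Section~\ref{inv} proves the second table.

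\section{Necessary conditions for total multiplicity 9}\label{nec}

Let $E_8$ be the part of degree $8$ of $E$. It is the polynomial \eqref{E} of the cubic part $\X_3=(p_3,q_3)$. We shall use two facts repeatedly.

\begin{itemize}
\item[(A)] A product of linear polynomials has the same degree in $y$ as its highest homogeneous part. Its leading coefficient in $y$ is, up to a constant, the product of those factors which do not contain $y$.
\item[(B)] A rational map of degree $3$ has four critical points counted with multiplicity, and at most two of them lie in any one fibre. It has at most four fixed points. If there are four, their multipliers satisfy $\sum 1/(1-\mu_i)=1$ \cite[Theorem~12.4]{M}. The number $1/(1-\mu_i)$ is the \emph{index} of the fixed point.
\end{itemize}

\begin{lemma}\label{top}
Let a complex system be maximal, with $p_3,q_3$ coprime. After a linear transformation and a time rescaling, $\X_3$ is
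\[
(x^3,\ \varepsilon y^3)\qquad\text{or}\qquad(2x^3,\ 3x^2y+\varepsilon y^3),\qquad\varepsilon=\pm1 .
\]
For a real system the changes can be taken real, provided that we also allow $\dot z=z^3$, $z=x+iy$.
\end{lemma}

\begin{proof}
The map $\varphi[x:y]=[p_3:q_3]$ has degree $3$. Its fixed points are the roots of $C_3$, and its critical points are the roots of the Jacobian $J$ of $(p_3,q_3)$. Euler's identity gives $E_8=-JC_3/3\neq0$. So each root of $J$ is the direction of an invariant line, and such a direction is fixed by $\varphi$. Thus all critical points are fixed. They cannot be four distinct points, since the indices would then add up to $4$. Hence one of them is double.

Suppose it is $x=0$. Then we may take $p_3=x^3$, and $\varphi$ is a polynomial in $t=y/x$. After a translation of $t$ we have $\varphi=\alpha t^3+\beta t+\gamma$. The critical points $\pm t_0$ have images $\pm\frac23\beta t_0+\gamma$. Therefore $\gamma=0$, and $\beta=0$ or $\beta=3/2$. It remains to rescale $y$ and the time.

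For a real system these changes are real, unless the double critical point is $z=0$ with $z$ a non-real direction. In that case $\X_3(z)=\alpha z^3$, and we rescale $z$ to get $\alpha=1$.
\end{proof}

\begin{lemma}\label{par}
Let a complex system be maximal. Suppose that $x\nmid q_3$ and that $x$ has multiplicity $r\in\{2,3\}$ in $p_3$. Then $\deg_yP=3-r$, and the leading coefficient $a(x)$ of $P$ in $y$ has degree $r$ and divides $P$.
\end{lemma}

\begin{proof}
Let $a(x)y^k$ and $by^3$ be the leading terms of $P$ and $Q$ in $y$. Then $k\le2$, and $a$ is constant if $k=2$. So the second summand in \eqref{E} has degree less than $5+k$ in $y$, and the leading term of $E$ is $(3-k)b^2a(x)y^{5+k}$. The same computation for $\X_3$ gives $\deg_yE_8=8-r$. By (A), $k=3-r$ and $a\mid E$. Clearly $\deg a=r$.

If $r=3$ we are done. Let $r=2$. Each root of $a$ gives an invariant line, which divides $P$. So only a double root needs attention, and we may assume $a=x^2$. Then $P\equiv\kappa x\pmod{x^2}$ for a constant $\kappa$, and \eqref{E} gives
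\[
E\equiv\kappa x\,Q\,(Q_y-\kappa)\pmod{x^2}.
\]
Since $x^2\mid E$ and $Q(0,y)$ has degree $3$, we get $\kappa=0$.
\end{proof}

\section{Infinite singular points and changes of the line at infinity}\label{proj}

We recall some standard facts; see \cite{P} or \cite[Section~1]{BM2}. System \eqref{sys} defines a foliation of degree $3$ on the complex projective plane. This means that each non-invariant line has three tangencies with it, counted with multiplicity. The order of tangency of a line $f=0$ at a point is the order of vanishing of $Y(f)$ along the line, where $Y$ is a local vector field with isolated zeros defining the foliation.

The line at infinity is invariant. If any other invariant line is sent to infinity, the foliation is again given by a cubic system with $\gcd(P,Q)=1$ and $C_3\ne0$, possibly complex.

At a regular point, $E$ vanishes exactly when the tangent line is invariant or has a multiple tangency there. So a system is maximal if and only if it has finitely many invariant lines and all tangencies of the other lines at regular points are simple. In particular, \emph{maximality does not depend on which invariant line is at infinity}.

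Let $s$ be a singular point. In affine coordinates centred at $s$, write $Y=Y_\nu+Y_{\nu+1}+\cdots$ with $Y_k$ homogeneous of degree $k$ and $Y_\nu\ne0$. We call $\nu=\nu(s)$ the \emph{order} of $s$. Let $\tau=\tau(s)$ be the least $k$ for which $Y_k$ is not a polynomial multiple of the radial field $R$. Every line through $s$ has tangency of order at least $\tau$ at $s$, with equality for all but finitely many lines. Hence $\nu\le\tau\le3$, and
\begin{equation}\label{join}
\text{\emph{a line through two singular points with $\tau\ge2$ is invariant.}}
\end{equation}
The point $s$ is \emph{radial} if $\nu=1$ and $\tau\ge2$. It is \emph{degenerate} if the linear part of $Y$ has determinant zero.

In the coordinates $u=x/y$, $w=1/y$ the foliation is given by
\begin{equation}\label{chart}
\dot u=\widetilde P-u\widetilde Q,\qquad \dot w=-w\widetilde Q,
\end{equation}
where $\widetilde P=w^3P(u/w,1/w)$ and $\widetilde Q=w^3Q(u/w,1/w)$. These two polynomials vanish at the origin to orders $3-\deg_yP$ and $3-\deg_yQ$. So, when $[0:1:0]$ is singular, it has
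\begin{equation}\label{nutau}
\tau=3-\deg_yP,\qquad \nu=\min(3-\deg_yP,\ 4-\deg_yQ).
\end{equation}
For $[1:0:0]$ one exchanges $x$ with $y$ and $P$ with $Q$.

\section{Cubic systems with $p_3$ and $q_3$ coprime}\label{cop}

Consider a maximal system with one of the cubic parts of Lemma~\ref{top}.

\medskip\noindent\textbf{Case $\X_3=(x^3,\varepsilon y^3)$.}
By Lemma~\ref{par}, applied to both variables, $P=P(x)$ and $Q=Q(y)$. After a translation, $P=x^3+cx+a$ and $Q=\varepsilon y^3+fy+b$. Then
\[
E=PQ\,(3\varepsilon y^2-3x^2+f-c).
\]
The last factor splits only if $f=c$. The lines $x=\pm\sqrt\varepsilon\,y$ are then both invariant only if $a=b=0$. We obtain
\begin{equation}\label{A}
\dot x=x^3+cx,\qquad\dot y=\varepsilon y^3+cy .
\end{equation}

\noindent\textbf{Case $\dot z=z^3$.}
Here the system is real, and the preceding argument applies in the coordinates $z,\bar z$. The two equations are conjugate, so the translation is real and $c=f=\bar c$. We obtain
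\begin{equation}\label{Z}
\dot z=z^3+cz,\qquad c\in\R.
\end{equation}

\noindent\textbf{Case $\X_3=(2x^3,3x^2y+\varepsilon y^3)$.}
By Lemma~\ref{par}, $P=P(x)$. Put $u=x+\eta y$ and $v=x-\eta y$, where $\eta^2=-\varepsilon$. The cubic part becomes $\frac12\big(u^2(u+3v),\,v^2(v+3u)\big)$. We apply Lemma~\ref{par} to $u$ and to $v$, and then translate, to get
\[
2\dot u=(u^2+c)(u+3v+a),\qquad 2\dot v=(v^2+f)(v+3u+b).
\]
The sum of the right sides depends only on $u+v$. Its quadratic part is $au^2+bv^2$, so $a=b=0$. Its linear part is $(c+3f)u+(3c+f)v$, so $f=c$. Thus
\begin{equation}\label{Bb}
\dot x=2x(x^2+c),\qquad\dot y=y(3x^2+\varepsilon y^2-c).
\end{equation}
For a real system the equations for $u$ and $v$ are either real or conjugate. So again the translation and $c$ are real.

\medskip
For a real system, a homothety and a time rescaling give $c\in\{-1,0,1\}$. In \eqref{Z}, and in \eqref{A} with $\varepsilon=-1$, exchanging $x$ and $y$ and reversing time changes the sign of $c$. In the coordinates $x,u$, system \eqref{Bb} with $\varepsilon=-1$ is (4), (5) or (6). This proves the following statement.

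\begin{proposition}\label{P1}
A maximal system with $p_3,q_3$ coprime is equivalent over $\C$ to \eqref{A} or \eqref{Bb}. If it is real, it is equivalent to one of {\rm(1)--(13)}.
\end{proposition}

\begin{remark}\label{nondeg}
If $c=0$, the origin of \eqref{A} or \eqref{Bb} has order $3$. If $c\ne0$, no singular point is degenerate. For the finite points this holds because $P(x)$ has simple roots $x_i$, and each $Q(x_i,y)$ has simple roots. For the infinite points it follows from \eqref{chart}, because $C_3$ has simple roots and $p_3,q_3$ are coprime.
\end{remark}

\section{Cubic systems with an infinite singular point of order 3}\label{lin}

Consider a real maximal system with such a point, and place the point at $[0:1:0]$. By \eqref{nutau} the system is
\begin{equation}\label{L}
\dot x=P(x),\qquad\dot y=a(x)y+b(x),\qquad\deg a\le2 .
\end{equation}
In particular $x^2$ divides $p_3$ and $q_3$. The point must be real, since otherwise conjugation would give these cubic forms a common factor of degree $4$. So we may take real coordinates. We have
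\[
E=P\cdot(Ay+B),\qquad A=a^2+Pa'-P'a,\qquad B=ab+Pb'-P'b .
\]

\noindent\textbf{Case $A=0$.}
Now $E$ depends only on $x$, so all its roots are roots of $P$. We use the following consequence of (B). Suppose that every critical point of a rational function $r$ of degree $3$ is either a pole or a given point $x_0$. Then $r$ has a triple pole, and $r-r(x_0)$ has a triple zero at $x_0$.

If $a=0$, then $r=b/P$ has degree $3$ and $E=P^3r'$. We take $x_0=\infty$. After a translation of $x$ we get $r=k+m/x^3$. Replacing $y$ by $(y-kx)/m$ gives (18).

If $a\ne0$, then $A=0$ means $(P/a)'=1$. After a translation, $P=xa$. Then $yP-xQ=-xb$, and $C_3\ne0$ forces $\deg b=3$. The function $r=b/a$ has degree $3$ and a pole at $\infty$, and $E=x^2a^3r'$. We take $x_0=0$ and find that $a$ is constant and $r=k+mx^3$. Replacing $y$ by $-(y+k)/m$ gives (23).

\medskip\noindent\textbf{Case $A\ne0$.}
Exactly one factor of $E$ contains $y$. It is therefore a real line, and we take it as $y=0$. Then $b=0$ and $\gcd(P,a)=1$.

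The chart \eqref{chart} sends this line to infinity, and in it the system is \emph{homogeneous}, with coprime components. Its map $\varphi$, written in the coordinate $x=u/w$, is
\[
\varphi(x)=x-P(x)/a(x).
\]
By Lemma~\ref{top}, $\varphi$ is conjugate over $\C$ to $t^3$ or to $(3t-t^3)/2$. Both maps fix $t=\infty,0,1,-1$. The indices are $1,1,-\frac12,-\frac12$ for the first map and $1,-2,1,1$ for the second. The fixed points of $\varphi$ are $\infty$ and the roots of $P$. So $P$ has three simple roots, and the index at each root is the residue of $a/P$ there.

It remains to say which fixed point is $x=\infty$. Both maps commute with $t\mapsto-t$, and the first also commutes with $t\mapsto1/t$. This leaves five choices, each of which determines $x$ up to a complex affine change:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\text{map}&x&\text{residues at }x=-1,0,1&a&\text{systems}\\ \hline
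t^3&t&-\frac12,\ 1,\ -\frac12&c&(16),(17)\\
t^3&(t+1)/(t-1)&1,\ -\frac12,\ 1&(3x^2-c)/2&(21),(22)\\
(3t-t^3)/2&t&1,\ -2,\ 1&-2c&(14),(15)\\
(3t-t^3)/2&1/t&1,\ 1,\ 1&3x^2+c&(19),(20)\\
(3t-t^3)/2&(t+1)/(t-1)&-2,\ 1,\ 1&3x-1&(24)
\end{array}
\]
The last two columns are obtained as follows. The middle root of $P$ is the mean of the three roots, so it is real. Real changes of $x$ and of time then give $P=x(x^2+c)$ with $c=\pm1$, and $a$ is determined by the residues of $a/P$. In the last row the outer roots carry different real residues, so they are not conjugate. Hence $c=-1$, and $x\mapsto-x$ puts them in the stated order if necessary. We have proved the next result.

\begin{proposition}\label{P2}
A real maximal system with an infinite singular point of order $3$ is equivalent to one of {\rm(14)--(24)}.
\end{proposition}

\section{Cubic systems which cannot have total multiplicity 9}\label{none}

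We now show that every maximal system falls under Section~\ref{cop} or Section~\ref{lin}. In this section we work over $\C$.

\begin{lemma}\label{polar}
A maximal system with no singular point of order $3$ in the projective plane has at least two radial points.
\end{lemma}

\begin{proof}
Choose a general point $o=(x_0,y_0)$, in particular one on no invariant line. Its \emph{polar curve} $\Gamma$ is the projective quartic
\[
(y-y_0)P-(x-x_0)Q=0.
\]
A line through $o$ meets $\Gamma$ in $o$ and in its three tangencies with the foliation, with multiplicities.

By Bertini's theorem, a general member of a linear system of plane curves is reduced and irreducible if the system has no fixed component and defines a map with two-dimensional image. The polar curves have no fixed component, as $\gcd(P,Q)=1$ and $C_3\ne0$. They define the map $(x,y)\mapsto(Q/P,\ y-xQ/P)$, whose Jacobian is $E/P^3\ne0$. So $\Gamma$ is reduced and irreducible.

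The point $o$ is smooth on $\Gamma$. Projection from $o$ is therefore a map of degree $3$ from the normalization of $\Gamma$, of genus $g\ge0$, to the projective line. The ramification above a tangency point $s$ is
\[
\rho(s)=(\text{order of the tangency at }s)-(\text{number of branches of }\Gamma\text{ at }s),
\]
and the Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
\sum_s\rho(s)=2g+4\ge4 .
\end{equation}

At regular points the tangencies are simple, by maximality, so $\rho=0$. At a singular point the order of tangency is $\tau$, since $o$ is general. Hence a radial point has $\rho\le2$, and any other point of order $1$ has $\rho=0$.

At a point $s$ of order $2$ the tangent cone of $\Gamma$ is $\det(e,Y_2)=0$, where $e$ is the direction from $s$ to $o$. There are two possibilities.
\begin{itemize}
\item If $\tau=3$, then $Y_2=\ell R$ for a linear form $\ell$. The cone $\ell\det(e,R)=0$ consists of two distinct lines, so $\rho=1$.
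\item If $\tau=2$, then $\rho\le1$. Equality requires $\det(e,Y_2)$ to be a square for general $e$, and hence for all $e$. Both components of $Y_2$ are then squares.
\end{itemize}

Suppose that there is at most one radial point. By \eqref{RH} there are two points of order $2$ with $\rho=1$. By \eqref{join} we may place them at $[0:1:0]$ and $[1:0:0]$. Then \eqref{nutau} gives $\deg_yP,\deg_xQ\le1$ and $\deg_xP,\deg_yQ\le2$. So $p_3=\alpha x^2y$ and $q_3=\beta xy^2$, and by symmetry we may assume $\beta\ne0$. Translate $x$ so that the coefficient of $y^2$ in $Q$ is $\beta x$.

In \eqref{chart} the second component of $Y_2$ is now $-\beta uw$, which is not a square. Hence $\tau=3$ at $[0:1:0]$, that is, $P=P(x)$. Then $E=PF$ with
\[
F=PQ_x+Q(Q_y-P')=2\beta^2x^2y^3+\text{lower powers of }y .
\]
By (A), $x^2\mid F$. In particular $x=0$ is invariant. So we can write
\[
P=a_1x+a_2x^2,\qquad Q=b_0(y)+b_1(y)x,\qquad b_0\ne0,\quad\deg b_0\le1,\quad b_1=\beta y^2+\cdots.
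\]
The condition $x^2\mid F$ reads
\[
b_0'=a_1,\qquad a_1b_1+b_0(b_1'-2a_2)=0 .
\]
The coefficient of $y^2$ in the second equation is $3\beta a_1$. Thus $a_1=0$ and $b_0(b_1'-2a_2)=0$, which is impossible.
\end{proof}

\begin{lemma}\label{tworad}
If a maximal system has two radial points at infinity, then $p_3$ and $q_3$ are coprime.
\end{lemma}

\begin{proof}
Place the points at $[0:1:0]$ and $[1:0:0]$. By \eqref{nutau}, $x^2\mid p_3$, $x\nmid q_3$, $y^2\mid q_3$ and $y\nmid p_3$. Suppose there is a common factor. After scaling $y$ we have $p_3=\alpha x^2w$ and $q_3=\beta y^2w$, with $w=x-y$ and $\alpha\beta\ne0$. Lemma~\ref{par} gives
\[
P=(\alpha x^2+a_1x+a_0)(w+c),\qquad Q=(\beta y^2+b_1y+b_0)(w+d),
\]
and $c\ne d$ since $\gcd(P,Q)=1$. We compute \eqref{E} in the coordinates $(w,y)$, in which $\dot w=P-Q$ and $\dot y=Q$ have degree at most $2$ in $y$. Only the second summand contributes to the coefficient of $y^6$, which is
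\[
\alpha\beta(c-d)\big(\alpha(w+c)-\beta(w+d)\big)\ne0 .
\]
But $E_8=2\alpha\beta x^2y^2(\beta y-\alpha x)w^3$ is nonzero and has degree at most $5$ in $y$ in these coordinates. This contradicts (A).
\end{proof}

\begin{proposition}\label{P3}
If a system is maximal and $p_3,q_3$ have a common factor, then it has an infinite singular point of order $3$.
\end{proposition}

\begin{proof}
Take $x$ as a common factor. By \eqref{chart}, $[0:1:0]$ is a degenerate singular point. Suppose that no point has order $3$. By Lemma~\ref{polar} and \eqref{join}, some invariant line contains two radial points. Send it to infinity. By Lemma~\ref{tworad} and Proposition~\ref{P1}, the new system is equivalent to \eqref{A} or \eqref{Bb}. This contradicts Remark~\ref{nondeg}.

So some point has order $3$. If it were finite, $(P,Q)$ would be a translate of $(p_3,q_3)$, contrary to $\gcd(P,Q)=1$.
\end{proof}

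Propositions~\ref{P1}, \ref{P2} and~\ref{P3} prove that the list (1)--(24) is complete.

\begin{remark}\label{geom}
The geometric multiplicity of a line is the largest number of invariant lines of nearby cubic systems which converge to it. Passing to the limit in the homogenized $E$ shows that it is at most the multiplicity used here. For (1)--(24) the two are equal, because each system is a limit of systems with nine distinct invariant lines, as follows.

For the homogeneous systems, let $c\to0$. For the pairs (14)--(15), (16)--(17), (19)--(20) and (21)--(22), add $\delta(3xy^2,2y^3)$, $\delta(0,y^3)$, $\delta(3xy^2,y^3)$ and $\delta(0,y^3)$ respectively. For (24), take $\dot y=y(1+\delta y)(3x-1-2\delta y)$. When $\delta\neq0$, all these are equivalent over $\C$ to \eqref{A} or \eqref{Bb} with $c\ne0$. Finally, (18) and (23) are the limits of $(x^3+\delta x,\,1+\delta y)$ and $(x+\delta x^3,\,y-x^3)$, which are equivalent to (17) for $\delta>0$.
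\end{remark}

\section{The affine invariant conditions}\label{inv}

We begin with (24). If $E\ne0$ divides $\X(E)$, each component of $E=0$ is an invariant curve consisting of inflection points, and so is an invariant line. The converse is clear. Thus this condition expresses maximality, and (24) is the only class with $\deg E=7$.

The other conditions involve $GL$-comitants which are homogeneous in the coefficients. Their vanishing is preserved by complex linear changes and time rescalings. Those whose sign is used have even degree and even weight, so real changes preserve the sign. Translations are treated explicitly below.

We use three classical facts on binary quartics \cite{GY}. The invariant $\cD_1$ is a positive multiple of the discriminant of $C_3$. The equalities $\cD_1=\cD_4=0$ hold if and only if $C_3$ has a root of multiplicity at least $3$. The Hessian $\cD_2$ vanishes if and only if $C_3$ has a quadruple root.

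\subsection{The cubic part}

\begin{lemma}\label{V}
Up to linear changes and time rescaling, complex in {\rm(a)} and real in {\rm(b)} and {\rm(c)}, the following hold.
\begin{itemize}
\item[\rm(a)] Let $\cD_1\ne0$. Then $\cV_1=\cV_2=0$ if and only if $\X_3=(x^3,y^3)$, and $\cV_3=\cV_4=0$ if and only if $\X_3=(2x^3,3x^2y+y^3)$.
\item[\rm(b)] Let $(*)$ hold. Then $\cV_1=0$ if and only if $\X_3$ is $(x^3,0)$ or $(x^3,3x^2y)$, and $\cV_3=0$ if and only if $\X_3$ is $(x^3,0)$ or $(2x^3,3x^2y)$.
\item[\rm(c)] $\cD_1=\cD_2=\cD_3=\cV_1=0$ if and only if $\X_3=(0,-x^3)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $y=0$ is a root of $C_3$, then $p_3=px^3+\cdots$ and $q_3=qx^2y+\cdots$, where the dots are higher powers of $y$. So $C_3=(p-q)x^3y+\cdots$ and $D_3=(3p+q)x^2+\cdots$, which gives
\begin{equation}\label{root}
\cV_1(1,0)=16q(3p-q),\qquad\cV_3(1,0)=32q(2q-3p).
\end{equation}

(a) Here $p\ne q$ at each root. If $\cV_1=0$ or $\cV_3=0$, then \eqref{root} gives $p\ne0$, so $p_3,q_3$ are coprime. It also shows that each multiplier $q/p$ of $\varphi$ is $0$, $3$ or $3/2$, with index $1$, $-\frac12$ or $-2$. By (B), at least two multipliers vanish. So we may write $\X_3=\big(x^2(\alpha x+3\beta y),\,y^2(3\gamma x+\delta y)\big)$ with $\alpha\delta\ne0$. For this field
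\begin{align*}
\cV_1&=144xy\big[\alpha\gamma x^2-(\beta^2-4\beta\gamma+\gamma^2)xy+\beta\delta y^2\big],&
\cV_3&=288\big[\alpha\delta+(\beta-2\gamma)(2\beta-\gamma)\big]x^2y^2,\\
\cV_2&=-72\big[\alpha\gamma x^2+2(\beta^2-\gamma^2)xy-\beta\delta y^2\big],&
\cV_4&=12^5\beta\gamma(\beta-\gamma)\,C_3 .
\end{align*}
So $\cV_1=\cV_2=0$ means $\beta=\gamma=0$. Up to scaling and exchanging the variables, $\cV_3=\cV_4=0$ means that $\X_3$ is $\big(2x^3,y^2(3x-y)\big)$ or $\big(x^2(x+3y),y^2(3x+y)\big)$. Both appeared in Section~\ref{cop} as forms of the cubic part of \eqref{Bb}.

(b) Take $C_3=x^3y$. Then $T_{23}=-18x^4$ and $T_{25}=x^2(3y\partial_y-x\partial_x)D_3$. Either equation gives $x\mid D_3$, then $x^3\mid T_{25}$, and then $x^2\mid D_3$. Since
\begin{equation}\label{CD}
4p_3=xD_3+\partial_yC_3,\qquad4q_3=yD_3-\partial_xC_3,
\end{equation}
we get $\X_3=(px^3,qx^2y)$. Now $\cV_1$ and $\cV_3$ are multiples of $x^4$, and \eqref{root} gives the assertion.

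(c) The conditions say that $C_3=x^4$ in suitable coordinates and that $D_3=0$. Apply \eqref{CD}.
\end{proof}

The fields $(x^3,0)$, $(x^3,3x^2y)$ and $(2x^3,3x^2y)$ satisfy $(*)$. They have $\cL_4=-6x^4$, $24x^4$ and $18x^4$ respectively. So in each of the rows (14)--(23) the conditions on $\cD_i$, $\cV_i$ and $\cL_4$ hold exactly when $\X_3$ is equivalent to the cubic part of the normal form.

\subsection{The terms of lower degree}

Fix one of the six cubic parts of Lemma~\ref{V}. Every system with this cubic part arises by a substitution $(x,y)\mapsto(x+\xi,y+\zeta)$ from a system
\begin{align*}
\dot x&=a+cx+dy+gx^2+2hxy+ky^2+p_3,\\
\dot y&=b+ex+fy+lx^2+2mxy+ny^2+q_3
\end{align*}
normalized as in the headings below. We list the values of the comitants \emph{for the translated system}. They are obtained by substituting in the definitions, and none of them depends on $(\xi,\zeta)$; compare \cite[Sections~5--8]{LV}.

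Each list is read in three stages. The values of $\cL_1,\cN_2,\dots,\cN_5$ hold without restriction, and their vanishing means that $g=h=k=l=m=n=0$. The values of $\cL_2,\cN_6,\cN_7,\cN_9$ are computed under this condition. The vanishing of any one of them means $d=e=0$ together with one linear relation between $c$ and $f$. The values of $\cN_1,\cN_8,\cN_{10}$ are computed under these further conditions.

\medskip\noindent
\textbf{I.} $\X_3=(x^3,y^3)$, $g=n=0$:
\begin{gather*}
\cL_1=-2^83^4(lx^3+2mx^2y-2hxy^2-ky^3),\qquad
\cL_2=-2^73^5\big(ex^2+6(c-f)xy-dy^2\big),\\
\cN_1=-1944xy(x^2+y^2)(ax-by).
\end{gather*}
\textbf{II.} $\X_3=(2x^3,3x^2y+y^3)$, $g=n=0$:
\begin{gather*}
\cL_1=2^93^4\big((h-l)x^3-2mx^2y+3hxy^2+ky^3\big),\\
\cL_2=2^83^5\big((7d-5e)x^2-3(c+2f)xy+5dy^2\big),\\
\cN_1=-1944x(x^2+y^2)(4bx^2-7axy-by^2).
\end{gather*}
\textbf{III.} $\X_3=(x^3,0)$, $g=0$:
\begin{gather*}
\cN_2=-6x^2\big(lx^3+3mx^2y+(2n-h)xy^2-ky^3\big),\qquad
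\cN_3=-12x^2\big(lx^3+(2h-n)xy^2+2ky^3\big),\\
\cN_6=-36x^4\big(6ex^2+(c-f)xy-16dy^2\big),\qquad
\cN_7=-72x^4\big(5ex^2+(2c+f)xy-18dy^2\big),\\
\cN_1=-1944ax^4y,\qquad\cN_8=-12(c+f)x^2.
\end{gather*}
\textbf{IV.} $\X_3=(x^3,3x^2y)$, $g=l=0$:
\begin{gather*}
\cN_4=24x\big(3mx^2+5(h+n)xy+6ky^2\big),\qquad
\cN_5=-48xy\big((2h-n)x+3ky\big),\\
\cN_6=-144x^4\big(3ex^2+2(c-f)xy-17dy^2\big),\\
\cN_1=3888x^4(bx+ay),\qquad\cN_8=-24(c+f)x^2.
\end{gather*}
\textbf{V.} $\X_3=(2x^3,3x^2y)$, $g=l=0$:
\begin{gather*}
\cN_4=24x\big(2mx^2+3(h+n)xy+3ky^2\big),\qquad
\cN_5=24x\big(2mx^2+3(n-2h)xy-6ky^2\big),\\
\cN_7=-216x^4\big(2ex^2-(c+2f)xy-5dy^2\big),\\
\cN_1=-1944x^4(4bx-7ay),\qquad\cN_8=-36(c+f)x^2.
\end{gather*}
\textbf{VI.} $\X_3=(0,-x^3)$, $l=0$:
\begin{gather*}
\cN_2=-6x^4\big((g+m)x+(h+n)y\big),\qquad
\cN_3=-12x^3\big((g-2m)x^2+2(2h-n)xy+3ky^2\big),\\
\cN_9=3x^4\big(ex^2+(f-c)xy-dy^2\big),\qquad\cN_{10}=-12ax^3.
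\end{gather*}

\noindent\textbf{Rows (1)--(13).}
Here $\cD_1\ne0$. By Lemma~\ref{V}(a) and lists I and II, the equalities in these rows hold exactly when the system is equivalent over $\C$ to \eqref{A} (rows with $\cV_1,\cV_2$) or to \eqref{Bb} (rows with $\cV_3,\cV_4$). Such a system is maximal, so by Proposition~\ref{P1} it is equivalent to one of (1)--(13). It remains to check the signs.

For (1)--(6) we can take $C_3=\pm xy(x^2-y^2)$. Then $\cD_1>0$, and $\cD_2,\cD_3$ are positive multiples of $(x^2+y^2)^2$. For (7)--(13), $C_3$ has exactly two real roots, so $\cD_1<0$. The comitant $\cL_4$ equals $-6(x^4+6x^2y^2+y^4)$ for (7), (8), and $24(x^4+6x^2y^2+y^4)$ for (9), (10). Finally, on every translate of \eqref{A} with $\varepsilon=1$, and of \eqref{Bb}, we have respectively
\[
\cL_3=2^{10}3^5c\,(x^2+y^2),\qquad\cL_3=2^{10}3^6\varepsilon c\,y^2 .
\]
These give the stated signs. For (7)--(10), the first formula and a complex linear change show that $\cL_3=0$ if and only if $c=0$.

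\medskip\noindent\textbf{Rows (14)--(23).}
By lists III--VI, the equalities in these rows hold exactly for the translates of the following systems.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
\text{rows}&(\dot x,\dot y)&\cN_8\\ \hline
(14),(15)&(x^3+cx,\ b-2cy)&12cx^2\\
(16),(17),(18)&(x^3+cx,\ b+cy)&-24cx^2\\
(19),(20)&(x^3+cx,\ 3x^2y+cy)&-48cx^2\\
(21),(22)&(2x^3-2fx,\ 3x^2y+fy)&36fx^2\\
(23)&(cx,\ b+cy-x^3)&
\end{array}
\]
If $c\ne0$, a translation of $y$ removes $b$. Since $\gcd(P,Q)=1$, we have $c\neq0$ in the last line, and $b\ne0$ when $c=0$ in the second line. Rescaling now gives the normal forms (14)--(23), with the stated signs of $\cN_8$. This completes the proof of the Main Theorem.\qed

\end{document}
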